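\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{A note on surgery numbers within a homology cobordism class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hom and Lidman found infinitely many hyperbolic integer homology spheres that are not surgery on a knot. Using a homology cobordism invariant, Daemi, Liu, and Miller Eismeier found ones with arbitrarily large Dehn surgery number. In this note, we show that every $n$-component surgery diagram is concordant to one describing a hyperbolic manifold of surgery number exactly $n$. Hence every homology cobordism class realizes all surgery numbers above its minimum. We also realize every positive surgery number by hyperbolic homology spheres that bound contractible manifolds and have fundamental group of weight one.
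\end{abstract}

\maketitle

\section*{}

The \emph{surgery number} $S(Y)$ of a closed, connected, oriented three-manifold is the least number of components of a link in $S^3$ on which some rational Dehn surgery gives $Y$. It is finite by the theorem of Lickorish \cite{Lickorish} and Wallace \cite{Wallace}. It is at least the weight of $\pi_1(Y)$, that is, the least number of normal generators, but other lower bounds are hard to find. Among integer homology spheres, the bound $S(Y)\geq 2$ was proved for all reducible ones by Gordon and Luecke \cite{GL}, for two irreducible ones by Auckly \cite{Auckly}, and for infinitely many Seifert fibered ones of weight one by Hom, Karakurt, and Lidman \cite{HKL}. Hom and Lidman \cite{HL} proved it for infinitely many that are hyperbolic or have complicated JSJ decompositions. Recently, Daemi, Liu, and Miller Eismeier \cite{DLM} constructed hyperbolic homology spheres with $S(Y)=n$ for every $n\geq1$, by showing that $S(Y)\geq |q_3(Y)|$ for Fr{\o}yshov's invariant $q_3$ \cite{Froyshov}. This bound is constant on each homology cobordism class, and it vanishes if $Y$ bounds a homology ball. For such $Y$, the best lower bound that we know of is two; see \cite{Auckly} and the work of Imori, Park, and Taniguchi \cite{IPT}. In this note, we show that every surgery diagram can be made minimal by a concordance. All manifolds and concordances are smooth.

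\begin{Theorem}\label{thm:main}
Let $n\geq 1$.
\begin{enumerate}
\item Let $L\subset S^3$ be any $n$-component link, with any surgery coefficients in $\mathbb Q$. There are infinitely many links concordant to $L$ whose surgeries, with the same coefficients, are distinct hyperbolic manifolds of surgery number exactly $n$.
\item There are infinitely many hyperbolic integer homology spheres of surgery number exactly $n$ that bound contractible four-manifolds and have fundamental group of weight one.
\end{enumerate}
Given a nontrivial knot $J\subset S^3$, both statements remain true with ``hyperbolic'' replaced by ``irreducible and containing the exterior of $J$, bounded by an incompressible torus.''
\end{Theorem}

Taking $J$ to be an iterated satellite makes the JSJ decomposition as complicated as we like. Surgeries on concordant links are homology cobordant, and split $(+1)$-framed unknots can be added to any diagram. This gives the following.

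\begin{corollary}\label{cor:class}
Let $s$ be the least surgery number in a homology cobordism class of closed, connected, oriented three-manifolds. The surgery numbers of the hyperbolic manifolds in this class are exactly the integers $n\geq\max(s,1)$, and each occurs infinitely often.
\end{corollary}

The theorem of \cite{HL} follows by taking $n=2$ and using the classes of $S^3_{+1}(T_{2,4j+1})$, which have distinct $d$-invariants \cite{OS}.

Theorem~\ref{thm:main} follows from three propositions. The first is an obstruction. If $Y$ carries an isolated family $B$ of nearly flat connections with small nonzero Chern--Simons invariant, and the class $w_3\in H^3(B;\Z/2)$ satisfies $w_3^{n-1}\neq0$, then $S(Y)\geq n$. The second proposition constructs such families, and the third makes the examples hyperbolic.

Several ingredients of the obstruction come from earlier work. The use of $w_3$ is taken from \cite{Froyshov,DLM}. The effect of surgery along a loop on instanton moduli spaces is due to Donaldson \cite[Theorem 7.16]{Donaldson}, and it was applied to doubles of cobordisms in \cite{DLVW}. Imitating Dehn surgery by a holonomy perturbation is Floer's idea \cite{BD}, and arguments with instantons of small energy appear in \cite{Furuta,NST,IPT}. The bound itself is analogous to the torsion order bound on the unknotting number in \cite{AE}.

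Let $G=SU(2)$, and identify its Lie algebra $\g$ with Euclidean $\R^3$ so that the bracket is the cross product. Write $|g|$ for the distance from $g\in G$ to $1$, so that $|{-1}|=2\pi$. Our convention is that the connection $X\,ds$ on $\R/\Z$ has holonomy $\exp X$. The functional
\[
CS(A)=\int \tfrac12\langle A\wedge dA\rangle+\tfrac16\langle A\wedge[A\wedge A]\rangle
\]
has gradient $*F_A$, and it is gauge invariant modulo a universal constant $\kappa>0$. Put $\mathcal X(N)=\operatorname{Hom}(\pi_1N,G)/G$. If $B\subset\mathcal X(N)$ consists of irreducibles, then its preimage $\widetilde B\subset \operatorname{Hom}(\pi_1N,G)$ is a principal $SO(3)$-bundle over $B$, and $w_3$ denotes the third Stiefel--Whitney class of this bundle.

A \emph{cross-section} of $Y$ is a closed, connected three-manifold embedded in $(-1,1)\times Y$ that separates the two ends. A cross-section of a cross-section of $Y$ is a cross-section of $Y$. We write $\mathbb S_j=\#^jS^1\times S^2$, with $\mathbb S_0=S^3$.

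\begin{proposition}\label{prop:obstruction}
There is a universal constant $\delta_0>0$ with the following property. Let $\gamma=\gamma_1\cup\dots\cup\gamma_e$ be a framed link in a closed, connected, oriented three-manifold $N$, and let $\epsilon_1,\dots,\epsilon_e\in\{\pm1\}$. Let $Y_a$ be the result of surgery on $\gamma$ with coefficients $\epsilon_ia$ relative to the framing. Suppose that $B\subset\mathcal X(N)$ is a closed, connected, smooth manifold of irreducibles such that:
\begin{enumerate}
\item[(a)] $\dim H^1(N;\ad\rho)=\dim B$ and $CS(\rho)=0$ for all $\rho\in B$;
\item[(b)] $|\rho(\gamma_i)|<\delta_0/\sqrt e$ and $Q(\rho):=\sum_i\epsilon_i|\rho(\gamma_i)|^2>0$ for all $\rho\in B$;
\item[(c)] for each $w\in\pi_1N$, the map $\widetilde B\to G$, $\rho\mapsto\rho(w)$, is equivariantly homotopic to the constant map $1$;
\item[(d)] $w_3^{n-1}\neq0$ in $H^*(B;\Z/2)$.
\end{enumerate}
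Then for all sufficiently large integers $a$, no cross-section of $Y_a$ is Dehn surgery on a link with fewer than $n$ components in any $\mathbb S_j$.
\end{proposition}

\begin{proof}
We use the standard analysis of the anti-self-duality (ASD) equation. This consists of Uhlenbeck's theorems \cite{DK}, transversality by holonomy perturbations \cite{Donaldson,KM}, and the decay, compactness, and gluing theory for cylindrical ends with Morse--Bott limits \cite{MMR,Taubes,AB,Donaldson}. Write $Y=Y_a$ and $\eta=\delta_0/\sqrt e$. The constant $\delta_0\leq1$ is chosen in Step 3.

\step{Step 1: A metric and a perturbation.}
Near $\gamma_i$ choose oriented cylindrical coordinates $(s,r,\vartheta)$, with $s,\vartheta\in\R/\Z$ and $r\leq3$. The $s$-circles $\lambda_i$ give the framing, and the $\vartheta$-circles $\mu_i$ are meridians. Let $M$ be the complement in $N$ of the regions $r<1$. We form $Y$ by attaching to each boundary torus of $M$ a neck $T^2\times\{0\leq r\leq1\}$, followed by a solid torus $V_i$ in which $\lambda_i+\epsilon_ia\mu_i$ bounds a disk.

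Fix a metric on $M$, independent of $a$, that equals $ds^2+dr^2+d\vartheta^2$ for $r\leq3$. On the necks use $ds^2+dr^2+\omega(r)^2d\vartheta^2$, where $1/a\leq\omega\leq1$, with $\omega=1/a$ on $[0,\frac13]$ and $\omega=1$ on $[\frac23,1]$. Fix, once and for all, solid tori $\widetilde V_\pm$ with boundary $(\R/\Z)^2$ and meridian $(1,\pm1)$. Give them torus-invariant metrics that are standard products near the boundary. Let $V_i$ be the quotient of $\widetilde V_{\epsilon_i}$ by the free $\Z/a$-action generated by the translation $(0,1/a)$. Then $V_i\cup\{0\leq r\leq\frac13\}$ has an $a$-fold cover whose geometry depends only on $\epsilon_i$.

Call the regions $2\leq r\leq3$ the \emph{shells}. On each shell let $\beta=\psi(r)d\vartheta$ and $\nu=d\beta$, where $\psi$ increases from $-1$ to $0$ and is constant near $r=2$ and $r=3$. For a connection $A$, let $H$ be its holonomy around the $s$-circles, viewed as a bundle automorphism over the shells. Choose a smooth class function $\phi\colon G\to[0,\eta^2]$ with $\phi(g)=\frac12|g|^2$ for $|g|\leq\eta$. Set
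\[
h(A)=-\frac1a\sum_{i=1}^e\epsilon_i\int\phi(H)\,\nu,
\]
where the $i$th integral is over the $(r,\vartheta)$-annulus of the $i$th shell. Then $|h|\leq\delta_0^2/a$. The gradient $\nabla h$ is supported in the shells and is $O(1/a)$ pointwise, uniformly in $A$.

\step{Step 2: $B$ is a Morse--Bott critical manifold of $CS+h$, with critical value zero.}
Consider connections with $|H|<\eta$ on the shells, and put $\Lambda=\log H$. Such a connection is critical exactly when it is flat off the shells and satisfies $F_A=\frac{\epsilon_i}a\Lambda\nu$ on the $i$th shell. On $M$, make the substitution $A'=A-\frac{\epsilon_i}a\Lambda\beta$, extending $\beta$ by $-d\vartheta$ for $r\leq2$ and $\Lambda$ by the same formula. This substitution is gauge equivariant. It does not change $H$, so it is invertible. We have
\[
F_{A'}=\bigl(F_A-\tfrac{\epsilon_i}a\Lambda\nu\bigr)-\tfrac{\epsilon_i}a\,d_A\Lambda\wedge\beta .
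\]
The last term has no $ds$-component, and it depends linearly on $\iota_{\partial_s}F_A$, which is the $ds$-component of the first term. So $F_{A'}$ is obtained from the first term by an invertible linear operator. The critical point equation on $M$ and its linearization are therefore equivalent to the flatness of $A'$ and its linearization.

Let $\rho$ be the holonomy representation of the flat connection $A'$. For $r\leq2$, the connection $A$ has commuting holonomies
\begin{equation}\label{eq:hol}
\exp\Lambda\ \text{ along }\lambda_i,\qquad \rho(\mu_i)\exp(-\epsilon_i\Lambda/a)\ \text{ along }\mu_i.
\end{equation}
Thus $A$ extends flatly over $V_i$ if and only if $\rho(\mu_i)^a=1$, and the extension is unique up to gauge. Near $\rho(\mu_i)=1$, this condition is equivalent to $\rho(\mu_i)=1$, and the same is true to first order. Hence each $\rho\in B$ gives a critical point $A_\rho$, at which the kernel of the Hessian modulo gauge is $H^1(N;\ad\rho)$. By (a), these points form a Morse--Bott critical manifold, which we also call $B$.

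Choose a gauge on $N$ in which $\rho$ is $\Lambda_i\,ds$ near $\gamma_i$, with $\Lambda_i$ constant. On the surgered solid torus, $A_\rho=\Lambda_i\alpha_i$, where $\alpha_i=ds+\frac{\epsilon_i}a\beta$ is extended as a closed form over $V_i$. Since $\int\alpha_i\wedge d\alpha_i=\epsilon_i/a$ and $CS(\rho)=0$, we get
\[
CS(A_\rho)=Q(\rho)/2a=-h(A_\rho).
\]

\step{Step 3: Flow lines of small energy stay near $B$.}
Fix based loops outside the regions $r\leq3$ that generate $\pi_1M$. Let $\hol(A)$ be the tuple of holonomies along them, up to simultaneous conjugation. By (a), $B$ is open and closed in $\mathcal X(N)$. So there is a $\delta>0$ such that every point of $\mathcal X(N)\setminus B$ has distance greater than $\delta$ from $B$ in this space of tuples. Let $u_i(A)$ be the holonomy along a fixed $\mu_i$-circle on $\partial V_i$. Define
\[
\N=\{A:\ \operatorname{dist}(\hol(A),B)<\delta\text{ and }|u_i(A)|<\pi/a\text{ for all }i\},
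\]
and define $\overline\N$ by the corresponding weak inequalities. By \eqref{eq:hol}, $B\subset\N$. Put $c=\frac14\min_BQ$, so that $0<c<\delta_0^2$.

\begin{claim}
For a suitable universal $\delta_0$ and all large $a$, the following holds. Suppose that $A(t)$, $|t|\leq1$, solves $\dot A=-*F_A-\chi(t)\nabla h$ for some function $0\leq\chi\leq1$. Suppose also that $\int\|\dot A\|^2dt\leq3\delta_0^2/a$ and $A(0)\in\overline\N$. Then $A(0)$ lies in $\N$, has $|H|<\eta$ on the shells, and satisfies $h(A(0))\leq-c/a$.
\end{claim}

It suffices to verify this along a subsequence of any sequence of such solutions with $a\to\infty$. For large $a$, the four-dimensional curvature $F$ satisfies $\|F\|_{L^2}^2\leq10\delta_0^2/a$. On the $a$-fold covers of Step 1, we obtain ASD connections with $\|F\|_{L^2}^2\leq10\delta_0^2$. If $\delta_0$ is small, Uhlenbeck's interior estimate gives
\begin{equation}\label{eq:sup}
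|F|\leq C\delta_0\quad\text{on }[-\tfrac12,\tfrac12]\times V_i,
\end{equation}
with $C$ universal. On the fixed manifold $[-1,1]\times(M\cup\{\frac23\leq r\leq1\})$, we have $F\to0$ in $L^2$ and $F^+\to0$ in $L^\infty$. After gauge transformations, a subsequence therefore converges uniformly on $[-\frac12,\frac12]\times M$ to a flat connection $\rho$.

If two loops cobound an annulus, then the distances of their holonomies from $1$ differ by at most the integral of $|F|$ over the annulus. Consider the annuli crossing the $i$th neck at a time $|t|\leq\frac12$. By the Cauchy--Schwarz inequality, the mean of this integral is at most $\|F\|_{L^2}$ over the annuli with $t$ and $s$ constant. It is at most $\sqrt a\,\|F\|_{L^2}\leq4\delta_0$ over those with $t$ and $\vartheta$ constant. In $[-\frac12,\frac12]\times\partial V_i$, any two $\mu_i$-circles cobound an annulus of area at most $2/a$, and any two $\lambda_i$-circles cobound one of area at most $2$.

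Together with \eqref{eq:sup}, the estimates for $\mu_i$ give $|\rho(\mu_i)|=\lim|u_i(A(0))|=0$. So $\rho\in\mathcal X(N)$, and then $\rho\in B$ by the choice of $\delta$. Uniform convergence and (b) now give every assertion of the Claim except the strict bound on $u_i$.

The estimates for $\lambda_i$ show that the holonomy of $A(0)$ along $\lambda_i\subset\partial V_i$ is within $\eta+4\delta_0+2C\delta_0+o(1)$ of $1$. The loop $\lambda_i\mu_i^{\epsilon_ia}$ lifts to a fixed null-homotopic loop in $\widetilde V_{\epsilon_i}$, so it bounds a disk of universally bounded area. Hence $|u_i^a|\leq C'\delta_0+o(1)$, with $C'$ universal. Since $|u_i|\leq\pi/a$, we have $|u_i^a|=a|u_i|$. Choosing $\delta_0<\pi/C'$ proves the Claim.

The only critical points of $CS+h$ in $\overline\N$ are those of $B$. Indeed, the Claim applies to constant solutions, so such a point is described by Step 2. It has $\rho(\mu_i)^a=1$, and $|\rho(\mu_i)|\leq(\pi+\eta)/a$ by \eqref{eq:hol}. This forces $\rho(\mu_i)=1$, and hence $\rho\in B$. From now on, $a$ is fixed and so large that the Claim holds and $3\delta_0^2/a<\kappa/4$.

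\step{Step 4: Moduli spaces.}
Let $W$ be a connected, oriented Riemannian four-manifold with two \emph{main ends} $(-\infty,-1]\times Y$ and $[1,\infty)\times Y$. We allow further cylindrical ends, modelled on $S^1\times S^2$ or on round lens spaces (including $S^3$). Let $W_c$ be the complement of the main ends.

Fix an even function $\chi$ that vanishes on $[0,3]$, is nondecreasing on $[3,4]$, and equals $1$ on $[4,\infty)$. Put
\[
\mathcal L_t=CS+\chi(t)h+g_t,
\]
where $g_t$ is a time-dependent holonomy perturbation supported in $1<t<2$, with $\int\sup|\partial_tg_t|\,dt<c/2a$. Consider $SU(2)$-connections that are ASD on $W_c$ and satisfy $\dot A=-\nabla\mathcal L_t$ on the main ends. We require their limits to lie in $B$ on the main ends, to be trivial on the lens space ends, and to be flat on the $S^1\times S^2$ ends. All of these limits have critical value zero, so
\begin{equation}\label{eq:energy}
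\frac12\int_{W_c}|F_A|^2+\int_{|t|\geq1}\|\dot A\|^2dt\ \equiv\ \int_{|t|\geq1}(\partial_t\mathcal L_t)(A(t))\,dt\pmod\kappa .
\end{equation}
Let $\M(W)$ be the space of gauge equivalence classes of solutions for which \eqref{eq:energy} is an equality of real numbers. The left side, which we call the energy, is then at most $3\delta_0^2/a$. By the Claim and continuity in $t$, every such solution satisfies
\begin{equation}\label{eq:trapped}
A(t)\in\N\quad\text{and}\quad h(A(t))\leq-c/a\qquad\text{for all }|t|\geq3.
\end{equation}

By unique continuation, solutions are irreducible on every slice of the main ends. Thus a generic choice of $g_t$ makes the moduli spaces regular and their limit maps transverse to any given maps. The same holds in one-parameter families, and with other flat limits on the lens space ends.

The energy is too small for a bubble, or for a nonconstant trajectory on $\R\times S^1\times S^2$. By \eqref{eq:trapped}, a trajectory breaking off along a main end lies in $\overline\N$. Both of its limits are then in $B$, so its energy is a multiple of $\kappa$, and it is constant. Therefore, if $W$ has no lens space ends, $\M(W)$ is compact. The same holds over compact families of metrics on $W_c$ and perturbations.

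\step{Step 5: A nonzero count on the cylinder.}
Suppose now that some cross-section $Y'\subset(-1,1)\times Y$ is surgery on a $k$-component link in $\mathbb S_j$, with $k<n$. We may discard components with the meridional slope. Let $D_1,\dots,D_k\subset Y'$ be the surgery solid tori, with cores $K_i$. Replacing them by solid tori $D_i'$, with different meridians, gives $\mathbb S_j$.

By (d) and Thom's theorem, there are a closed $3k$-manifold $Z$ and a smooth map $Z\to B$ on which $w_3^k$ evaluates to $1$. Let $\M_Z(W)=\M(W)\times_BZ$, using the limit at $t=-\infty$. For $W_0=\R\times Y$, the holonomies along $K_1,\dots,K_k$ define a section of a bundle of groups over $\M_Z(W_0)$, with fiber $G^k$. We claim that this section has odd intersection number with the identity section, for any metric on $(-1,1)\times Y$.

Deform the metric to the product. Then deform $\chi$ linearly to the constant $1$, and $g_t$ to $0$, imposing the flow equation on all of $\R$. The energy bound and the Claim apply throughout, so we obtain a compact cobordism of moduli spaces. At the end, all solutions have zero energy. The moduli space is then $B$, and it is regular by Step 2. Homotope each $K_i$ into a slice of $M$, away from the regions $r\leq3$. By (c), its holonomy section over $B$ is homotopic to the identity section. The normal bundle of the identity section is $\widetilde B\times_{SO(3)}\g$, whose mod $2$ Euler class is $w_3$. The intersection number is therefore $\langle w_3^k,[Z]\rangle=1$.

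\step{Step 6: Surgery along the loops $K_i$.}
Thicken $D_i$ to a neighborhood $[-1,1]\times D_i\cong S^1\times B^3$ of $K_i$ in $W_0$. Let $\Pi_i=D_i\cup-D_i'$, which is a lens space. Glue two oppositely oriented copies of $[0,\infty)\times\Pi_i$ along $\{0\}\times D_i'$, and call the result $P_i$. It has two lens space ends, and its boundary is $D_i\cup-D_i=S^1\times S^2$. The group $\pi_1P_i$ is finite and is generated by the fundamental group of either end. Also $b_2(P_i)=1$, and the intersection form vanishes because $P_i$ has an orientation-reversing involution. (For an integral surgery, $P_i$ is $S^2\times D^2$ minus two points.)

Let $W'$ be obtained from $W_0$ by replacing each $[-1,1]\times D_i$ with $P_i$. The hypersurface
\[
\Bigl(Y'\setminus\bigcup D_i\Bigr)\cup\bigcup D_i'\ \cong\ \mathbb S_j
\]
separates the main ends of $W'$.

We compare $W_0$ and $W'$ by stretching the $k$ copies of $S^1\times S^2$, as in \cite[Theorem 7.16]{Donaldson} and \cite{DLVW}. Let $W^\circ$ be their common part, with cylindrical ends attached. The framed flat connections on $S^1\times S^2$ form a Morse--Bott manifold, which holonomy identifies with $G$. We use the following form of the gluing theorem \cite{MMR,Taubes,AB}. Suppose that the moduli spaces of the pieces are compact and regular, that no energy is lost as the necks are stretched, and that the framed limit maps to $G^k$ are transverse. Then, for long necks, the moduli space of the union is regular, and it is the fiber product over $G^k$ of the framed moduli spaces, modulo changes of framing. Under this identification, limit maps and holonomies converge to those of the pieces.

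No energy is lost on $W^\circ$ or on the necks, by Step 4. On $S^1\times B^3$ or $P_i$, the limiting energy, including any that escapes along the lens space ends, is a multiple of $\kappa$. Hence it is zero. So the framed moduli space of $S^1\times B^3$ is $G$, with the identity as its limit map. That of $P_i$ consists of the trivial connection alone. Both are regular. Indeed, the obstruction space at a flat connection consists of the $L^2$ self-dual harmonic forms with adjoint coefficients, and these vanish because $H^2(S^1\times B^3;\ad\rho)=0$ and $b^+(P_i)=0$.

Choose $g_t$ so that the limiting holonomies on $\M_Z(W^\circ)$ are transverse to the identity. For long necks, $\M_Z(W_0)$ is identified with $\M_Z(W^\circ)$, and the holonomies along the $K_i$ are homotopic to the limiting holonomies. On the other hand, $\M_Z(W')$ is identified with the subset of $\M_Z(W^\circ)$ on which all $k$ limiting holonomies are trivial. By Step 5, $\M_Z(W')$ is a finite set with an odd number of points.

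This parity is unchanged by a compactly supported change of the metric on $W'_c$. By Step 4, the only possible failure of compactness in a one-parameter family is breaking along a lens space end. A nonconstant instanton on $\R\times\Pi_i$ is irreducible. It is also regular, since the metric is conformally flat with positive scalar curvature. By translation invariance, its index is at least one. The flat connection at which it breaks off has a stabilizer of dimension at least one. By additivity of the index, the part remaining on $W'$ would lie in a fiber product with $Z$ of expected dimension at most $-2$. This does not happen in a generic one-parameter family.

\step{Step 7: The contradiction.}
Now stretch $W'$ along the separating copy of $\mathbb S_j$. By Step 6, there are solutions $A$ for arbitrarily long necks. Their energy is bounded, so we can choose unit segments of the necks on which it tends to zero. Every flat connection on $\mathbb S_j$ extends flatly over $\natural^jS^1\times B^3$, and so has $CS=0$. Thus $CS$ tends to zero modulo $\kappa$ on the middle slices of these segments.

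Apply the energy identity to the part of $W'$ between such a slice and $t=+\infty$. Modulo $\kappa$, the energy of this part equals
\[
o(1)+\int_1^2(\partial_tg_t)(A(t))\,dt+\int_3^4\chi'(t)\,h(A(t))\,dt .
\]
Both quantities are less than $\kappa/2$ in absolute value, so they are equal. By \eqref{eq:trapped}, the displayed quantity is at most $o(1)+c/2a-c/a$. This is negative for a long neck, which is impossible.
\end{proof}

We next construct families $B$ from group presentations. Fix $n\geq1$, and put $m=3n+1$ and $l=\binom m2$. For some $d\geq m+n$, let $\mathbf F$ be the free group on generators $x_1,\dots,x_d$ and $z_{jk}$, where $1\leq j<k\leq m$. A point $(X,Z)\in\g^d\times\g^l$ defines a homomorphism $\rho_{X,Z}\colon\mathbf F\to G$ by $x_i\mapsto\exp X_i$ and $z_{jk}\mapsto\exp Z_{jk}$.

We say that a word $w$ has \emph{leading term} $\hat w$, of degree $q\geq1$, if $\hat w$ is a homogeneous polynomial map of degree $q$ and $\log\rho_{X,Z}(w)-\hat w(X,Z)$ vanishes to order $q+1$ at the origin. The commutator $[w,w']=ww'w^{-1}w'^{-1}$ then has leading term $[\hat w,\hat w']$, and the degrees add.

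Put $\Gamma(X)=([X_j,X_k])_{j<k\leq m}\in\g^l$. For $t>0$, let $T_t\subset\g^d$ be the set of $X$ such that the $3\times m$ matrix $t^{-1}(X_1,\dots,X_m)$ has orthonormal rows, $|(X_{m+1},\dots,X_{m+n})|=t$, and all other coordinates vanish.

\begin{proposition}\label{prop:words}
Suppose that we are given:
\begin{itemize}
\item finite sets $\mathcal V\subset\mathcal W$ of words in the $x_i$ with leading terms, such that $x_1,\dots,x_m\in\mathcal W$;
\item an integer polynomial $f$ in the functions $|\hat w|^2$, $w\in\mathcal W$, in which each monomial contains a factor $|\hat v|^2$ with $v\in\mathcal V$;
\item an $SO(3)$-invariant open set $\Omega\subset\g^d$ containing some $T_t$, on which $f|\Gamma|>0$, and such that $\{X\in\Omega:f|\Gamma|\geq\varepsilon\}$ is compact for every $\varepsilon>0$;
\item words $g_1,\dots,g_e$ in the $x_i$ with linear leading terms, and signs $\epsilon_i$, such that $\sum\epsilon_i|\hat g_i|^2>0$ on $\Omega$.
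\end{itemize}
Then there are words $r_{jk}\in\mathbf F$ with the following properties.
\begin{enumerate}
\item Each $z_{jk}^{-1}r_{jk}$ is a product of conjugates of elements of $\mathcal V^{\pm1}$ by elements of the subgroup generated by $\mathcal W$ and the $z$'s.
\item Let $\Sigma$ be a rational homology sphere, and let $R\cup\gamma\subset\Sigma\#\mathbb S_{d+l}$ be a framed link. Suppose that the projection $\pi_1(\Sigma)*\mathbf F\to\mathbf F$ sends its components $R_{jk}$ and $\gamma_i$ to conjugates of $r_{jk}$ and $g_i$. If $N$ is the result of surgery on $R$, then $(N,\gamma,\epsilon)$ satisfies the hypotheses of Proposition~\ref{prop:obstruction}.
\end{enumerate}
\end{proposition}

\begin{proof}
For a large integer $b$, consider the equivariant map
\[
P\colon\g^d\times\g^l\to\g^l,\qquad P(X,Z)=Z-b\,f(X)\,|Z|^2(1-|Z|^2)\,\Gamma(X).
\]
Let $B_0$ be its zero set in $O=\Omega\times\{0<|Z|<1\}$. It consists of the points $(X,\tau\Gamma/|\Gamma|)$ with $0<\tau<1$ and
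\[
\Theta(X,\tau):=f(X)|\Gamma(X)|\,\tau(1-\tau^2)=1/b.
\]
This set is compact by the hypothesis on $\Omega$. Since $\Theta^2$ is a polynomial, it has finitely many critical values, so $1/b$ is a regular value of $\Theta$ for large $b$. At a point of $B_0$, the derivative of $P$ is the identity on the $Z$-directions orthogonal to $\Gamma$. Moreover,
\[
P(X,\tau\Gamma/|\Gamma|)=\tau(1-b\Theta)\,\Gamma/|\Gamma|.
\]
Hence $P$ is a submersion along $B_0$. For large $b$ and each $X\in T_t$, the equation $\Theta=1/b$ has a unique solution $\tau\in(0,\frac12)$. This defines an equivariant map $T_t\to B_0$. Fix such a $b$.

We now approximate $P$ by word maps. Let $\mathfrak L$ be the Lie ring of $\g$-valued maps generated over $\Z$ by the $Z_{jk}$ and the $\hat w$, $w\in\mathcal W$. Let $\mathfrak I$ be the ideal generated by the $\hat v$, $v\in\mathcal V$. The cross product satisfies
\[
|U|^2[V,W]=[[U,V],[U,W]]-[U,[U,[V,W]]].
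\]
So multiplication by $|U|^2$ preserves $[\mathfrak L,\mathfrak L]$ when $U\in\mathfrak L$, and it maps $[\mathfrak L,\mathfrak L]$ into $\mathfrak I$ when $U\in\mathfrak I$. It follows that $P_{jk}-Z_{jk}\in\mathfrak I$. We can therefore write $P_{jk}=Z_{jk}+\sum_un_u\hat u$. Here $n_u\in\Z$, and each $u$ is an iterated commutator of elements of $\mathcal W$ and $z$'s with at least one entry in $\mathcal V$. For a positive integer $p$, set
\[
r_{jk}=z_{jk}\prod_uu^{\,n_up^{\deg\hat u-1}}.
\]
These words satisfy (1). By Taylor's theorem, $p\log\rho_{X/p,Z/p}(r_{jk})\to P_{jk}(X,Z)$ in $C^1$ on compact sets as $p\to\infty$.

Fix an invariant neighborhood of $B_0$ with compact closure in $O$. For large $p$, the common zero set of these rescaled word maps in this neighborhood is regular and equivariantly diffeomorphic to $B_0$. Take the component that receives the connected set $T_t$, and let $\widetilde B$ be the corresponding set of homomorphisms $\rho_{X/p,Z/p}$. They are irreducible because $\Gamma(X)\neq0$. So $B=\widetilde B/SO(3)$ is a closed, connected manifold of dimension $3d-3$.

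Let $C$ be the cobordism from $\Sigma$ to $N$ formed by $d+l$ one-handles and by two-handles along $R$. Each $\rho\in\widetilde B$ defines a representation of $\pi_1C$ that is trivial on $\pi_1\Sigma$. Since $\pi_1N\to\pi_1C$ is onto, $B$ embeds in $\mathcal X(N)$. We check the four hypotheses.

For (a), the flat extension over $C$ shows that $CS(\rho)=0$. With coefficients in $\ad\rho$, the cochain complex of $(C,\Sigma)$ is $\g^{d+l}\to\g^l$, in degrees one and two. Its differential is the derivative of the relators, which is onto. Thus $H^2(C,\Sigma)=H^3(C,\Sigma)=0$ and $\dim H^1(C,\Sigma)=3d$. Since $H^0(C)=0$, $H^0(\Sigma)=\g$, and $H^1(\Sigma)=0$, we get $\dim H^1(C)=3d-3$. By duality, $H^1(C,N)=H^2(C,N)=0$. Hence $H^1(N)\cong H^1(C)$, as required.

For (b), we have $|\rho(\gamma_i)|=|\hat g_i(X)|/p+O(p^{-2})$, with $X$ in a fixed compact subset of $\Omega$. So (b) holds once $p$ is large, independently of $\Sigma$ and the link. For (c), represent the image of $w$ by a word in $\mathbf F$ and scale $(X,Z)$ linearly to zero.

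For (d), the set $T_t$ is the product of the Stiefel manifold $V_3(\R^{3n+1})$ and $S^{3n-1}$, so it is $(3n-3)$-connected. Hence the map from $H^*(BSO(3);\Z/2)=\Z/2[w_2,w_3]$ to $H^*(T_t/SO(3);\Z/2)$ is injective in degree $3n-3$. This map factors through $H^*(B;\Z/2)$, so $w_3^{n-1}\neq0$ on $B$.
\end{proof}

The last proposition is a consequence of Kawauchi's imitation theory.

\begin{proposition}\label{prop:hyperbolic}
Let $L$ be a nonempty link in a closed, connected, oriented three-manifold $M$, with a non-meridional slope on each component, and let $M(L)$ be the surgered manifold. There are infinitely many links concordant to $L$ in $[0,1]\times M$ whose surgeries, along the corresponding slopes, are distinct hyperbolic cross-sections of $M(L)$. The same holds with ``hyperbolic'' replaced as in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Let $\mu$ consist of one meridian of each component of $L$, and put $\Lambda=L\cup\mu$. By \cite[Theorem 1.1]{Kawauchi}, the pair $(M,\Lambda)$ has an almost identical imitation with hyperbolic exterior. This provides a cross-section $M^*\subset[-1,1]\times M$ with three properties. It agrees with $\{0\}\times M$ near $[-1,1]\times\Lambda$. The complement $M^*\setminus\Lambda$ is hyperbolic of finite volume. Finally, for each proper sublink $\Lambda'\subset\Lambda$, some diffeomorphism of $[-1,1]\times(M,\Lambda')$ that fixes the boundary carries $M^*$ to $\{0\}\times M$.

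Give each component of $\mu$ the coefficient $-1/k$, and lower each coefficient of $L$ by $k$. By Rolfsen twists, surgery on $\mu$ returns $(M,L)$ with its original slopes. Perform this surgery on $\mu$ at every level of $[-1,1]\times M$. By the third property for $\Lambda'=\mu$, the surgered $M^*$ cuts the result into two products. It therefore meets $[-1,1]\times L$ in a link $L_k\subset M$ concordant to $L$, and $M(L_k)$ is a cross-section of $M(L)$.

The manifolds $M(L_k)$ are Dehn fillings of $M^*\setminus\Lambda$ along slopes that tend to infinity on every cusp. By Thurston's hyperbolic Dehn surgery theorem, they are hyperbolic for large $k$, and their volumes take infinitely many values. The same is true of the manifolds $E_k$ obtained by leaving the first component of $L_k$ unfilled.

For the last statement, tie $J\#{-J}$ locally into the first component of $L_k$. This knot is an equatorial section of an unknotted two-sphere \cite{Zeeman}. So the new link is concordant to $L_k$, and its surgery is a cross-section of $M(L_k)$. The surgery is the union of $E_k$, the exteriors of $J$ and $-J$, and a filled composing space. The slope is not meridional, so the last piece is Seifert fibered over a pair of pants. All four pieces are irreducible with incompressible boundary. Hence the union is irreducible and the gluing tori are incompressible. The volumes of the $E_k$ distinguish infinitely many of these manifolds.
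\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (1). Let $p_i/q_i$ be the coefficient of $L_i$, with $q_i>0$, and let $E$ be the exterior of $L$. Change the coefficient of $L_i$ to $0$, and add a meridian $M_i$ of $L_i$ with coefficient $-q_i/p_i$, which may be $\infty$. By a slam dunk, the surgered manifold is unchanged. Let $K_i$ be the core of the surgery on $M_i$. The exterior of $K=\bigcup K_i$ is $E$, and the meridian of $L_i$ in $\partial E$ becomes a curve $\xi_i$ that runs $q_i$ times along $K_i$. Surgery on the unlink $\bigcup M_i$ alone gives a connected sum of lens spaces. We take this rational homology sphere as $\Sigma$.

By an \emph{$a$-pair} we mean a $0$-framed unknot together with an $a$-framed meridian of it. It is equivalent to $(-1/a)$-surgery on the unknot. Make the following additions to the diagram.
\begin{itemize}
\item Add an $a$-pair whose unknot is a meridian of $L_i$, and change the framing of $L_i$ to $-a$.
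\item Add an $a$-pair and a $(-a)$-pair whose unknots are parallel meridians of $K_i$.
\item Add $m$ split $a$-pairs and $l$ split $0$-framed unknots.
\end{itemize}
By Rolfsen twists, for every $a$ the exterior of a thin neighborhood of $K$ in the new surgered manifold is $E\#\mathbb S_l$, with its boundary slopes unchanged.

Surgery on the new $0$-framed unknots turns $\Sigma$ into $\Sigma\#\mathbb S_{d+l}$, where $d=m+3n$. In the order in which they were added, call the corresponding generators $y_i$, $y_i^+$, $y_i^-$, $x_1,\dots,x_m$, and $z_{jk}$. Number the $y$'s as $x_{m+1},\dots,x_d$, with $x_{m+i}=y_i^+$. Let $\gamma$ be the link of all components framed by $\pm a$, and let $\epsilon$ record these signs. With suitable orientations, its components map to $x_j$, $y_i$, and $y_i^+$ with sign $+$, and to $y_i$ and $y_i^-$ with sign $-$. The curve $\xi_i$, on the boundary of the thin neighborhood of $K_i$, maps to $v_i=(y_i^+y_i^-)^{q_i}$. This word has leading term $q_i(\hat y_i^++\hat y_i^-)$.

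Let $\mathcal V=\{v_1,\dots,v_n\}$ and $\mathcal W=\mathcal V\cup\{x_1,\dots,x_d\}$. Put
\[
f=\Bigl(\sum_i|\hat v_i|^2\Bigr)\Bigl(\sum_{j\leq m}|X_j|^2+\sum_i|\hat y_i^+|^2-\sum_i|\hat y_i^-|^2\Bigr)\bigl(1-|X|^2\bigr).
\]
Let $\Omega$ be the set on which $\Gamma\neq0$ and all three factors are positive. It is bounded, $f|\Gamma|$ vanishes on its boundary, and it contains $T_t$ for small $t$. The middle factor is the quadratic form associated with $\gamma$. Thus Proposition~\ref{prop:words} applies and gives words $r_{jk}$.

By property (1) of these words, we can represent $r_{jk}$ by a band sum $R_{jk}$ of the standard curve $z_{jk}$ with disjoint parallel copies of the $\xi_i$. Choose the bands in the exterior of $K\cup\gamma$, push $R$ slightly into the interior, and frame it arbitrarily. None of these choices depends on $a$. Let $Y_a$ be the result of surgery on $R\cup\gamma$. For large $a$, Propositions~\ref{prop:obstruction} and~\ref{prop:words} show that every cross-section of $Y_a$ has surgery number at least $n$.

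Now regard $R$ as a link in $E\#\mathbb S_l\subset S^3\#\mathbb S_l$. The copies of $\xi_i$ bound disjoint meridian disks of $L$, whose interiors miss the bands. So if we ignore $L$, then $R$ is isotopic in $\mathbb S_l$ to the standard curves $z_{jk}$. Attach $l$ one-handles to $[0,1]\times S^3$ away from $L$, and then attach two-handles along $R$. The handles cancel, so the product annuli on $L$ form a concordance to a link $L'\subset S^3$. A concordance preserves meridians and Seifert longitudes. Hence $Y_a$ is surgery on $L'$ with coefficients $p_i/q_i$.

Apply Proposition~\ref{prop:hyperbolic} to $L'$. The resulting manifolds are surgeries on $n$-component links concordant to $L$, and they are cross-sections of $Y_a$. Their surgery number is therefore exactly $n$.

\medskip
We turn to (2). Start with the split union of $m$ $a$-pairs, $l$ Hopf links with both framings $0$, and a linear chain of unknots $C_1,\dots,C_{2n}$ framed $0,a,\dots,0,a$. Fix standard spanning disks for the $C_k$. We regard the following unknots as one-handles: the unknots of the $a$-pairs, one component of each Hopf link, and the $C_{2i-1}$. They give generators $x_j$, $z_{jk}$, and $y_i=x_{m+i}$. Here $\Sigma=S^3$ and $d=m+n$. Call the other components of the Hopf links $R_{jk}$. The $a$-framed components form $\gamma$, with all signs positive. They represent $x_1,\dots,x_m$ and $y_1y_2,\dots,y_{n-1}y_n,y_n$.

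Let $\mathcal V$ consist of the words
\[
v_{ij}=[y_i,\,x_jy_ix_j^{-1}]=[y_i,[x_j,y_i]],\qquad i\leq n,\ j\leq m,
\]
and let $\mathcal W=\mathcal V\cup\{x_1,\dots,x_m\}$. Put
\[
f=\Bigl(\sum|\hat v_{ij}|^2\Bigr)\Bigl(1-\sum_{j\leq m}|X_j|^2-\sum|\hat v_{ij}|^2\Bigr),\qquad\Omega=\{f>0,\ \Gamma\neq0\}.
\]
We have $|\hat v_{ij}|=|\hat y_i|\,|X_j\times\hat y_i|$. If $X_1,\dots,X_m$ are bounded and $|\Gamma|$ is bounded away from zero, then $\sum_j|\hat v_{ij}|^2$ is at least a positive multiple of $|\hat y_i|^4$. This gives the compactness required in Proposition~\ref{prop:words}, and it shows that $T_t\subset\Omega$ for small $t$. The quadratic form of $\gamma$ is positive on $\Omega$, since $\Gamma\neq0$ there. We obtain words $r_{jk}$. Each is $z_{jk}$ times a product of commutators
\begin{equation}\label{eq:comm}
[\,wy_iw^{-1},\ w'y_iw'^{-1}\,],
\end{equation}
where $w$ and $w'$ are words in $x_1,\dots,x_m$ and the $z$'s.

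We realize these factors at successive places along $R_{jk}$. For each one, push two fingers out of $C_{2i-1}$ until a strand of each runs parallel to $R_{jk}$. Choose their paths so that the meridians of these two strands are the two entries of \eqref{eq:comm}. Since $w$ and $w'$ involve no $y$'s, the fingers can be chosen disjoint from each other and from the interiors of the spanning disks of the chain. Replace the three parallel strands by the pure braid in which the strand of $R_{jk}$ traces the commutator of the meridians of the other two. Keep all the framings, and let $Y_a$ be the surgery on the resulting link $\mathcal D$.

If we draw each braid with the two finger strands straight, then only $R$ has changed, and $R_{jk}$ represents $r_{jk}$. So for large $a$, every cross-section of $Y_a$ has surgery number at least $n$. Also, $Y_a$ bounds a four-manifold with $d+l$ one-handles and $d+l$ two-handles. The relations from $\gamma$ kill the $x_j$ and $y_i$, and the $r_{jk}$ then kill the $z_{jk}$. This four-manifold is therefore contractible.

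Now draw each braid with the strand of $R_{jk}$ straight. Then only the components $C_{2i-1}$ have changed. Each finger strand has winding number zero about the strand of $R_{jk}$, so the new $C_{2i-1}$ is homotopic to the old one in the complement of the other components. Let $\mathcal D_k$ be obtained from $\mathcal D$ by deleting $C_{k+1},\dots,C_{2n}$, and let $Y^k$ be the surgery on $\mathcal D_k$. Then $Y^0=S^3$ and $Y^{2n}=Y_a$. For $k\geq2$, the original spanning disk of $C_k$ meets $\mathcal D_{k-1}$ in a single point, which lies on $C_{k-1}$. This has two consequences.

First, $C_{2i}$ is a meridian of $C_{2i-1}$ in $\mathcal D_{2i}$. By a slam dunk, $Y^{2i}$ is a non-meridional surgery on the knot $C_{2i-1}\subset Y^{2i-2}$. Hence $S(Y^{2i})\leq i$.

Second, $C_k$ is homotopic to a meridian of $C_{k-1}$ in the complement of $\mathcal D_{k-1}$. If $\mu_k$ is a meridian of $C_k$, then
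\[
\pi_1(Y^k)/\langle\!\langle\mu_k\rangle\!\rangle\cong\pi_1(Y^{k-1})/\langle\!\langle C_k\rangle\!\rangle .
\]
By induction, starting from $Y^0=S^3$, the knot $C_k$ normally generates $\pi_1(Y^{k-1})$ for every $k$.

Finally, apply Proposition~\ref{prop:hyperbolic} to the knot $C_{2n-1}\subset Y^{2n-2}$, with the slope that gives $Y_a$. Let $C^*$ be one of the resulting knots, and let $Y^*$ be its surgery. Then $S(Y^*)\leq S(Y^{2n-2})+1\leq n$. Since $Y^*$ is a cross-section of $Y_a$, we have $S(Y^*)=n$. The knot $C^*$ is homotopic to $C_{2n-1}$, so it normally generates $\pi_1(Y^{2n-2})$. It follows that the core of the surgery normally generates $\pi_1(Y^*)$.

The concordance gives a homology cobordism from $Y_a$ to $Y^*$. Its fundamental group is normally generated by the image of $\pi_1(Y_a)$, because killing a meridian in the exterior of the concordance leaves $\pi_1(Y^{2n-2})$. Attaching this cobordism to the contractible manifold bounded by $Y_a$ gives a contractible manifold bounded by $Y^*$.
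\end{proof}

\begin{remark}
The same obstruction counts handles. Let $Y$ be one of the manifolds constructed for Theorem~\ref{thm:main}, and suppose that it bounds a compact, connected, oriented four-manifold having a handle decomposition with $k$ two-handles. Then some $Y\#\mathbb S_{j'}$ is surgery on a $k$-component link in some $\mathbb S_j$. Since $Y\#\mathbb S_{j'}$ is a cross-section of $Y$, Proposition~\ref{prop:obstruction} gives $k\geq n$. Thus the homology spheres in Theorem~\ref{thm:main}(2) bound contractible manifolds, but every such filling needs at least $n$ two-handles.
\end{remark}

\end{document}
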